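# Rigid stable bundles of every rank and all large charges on Calabi–Yau complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a general Calabi–Yau complete intersection threefold in projective space, for instance a general quintic. For every rank $r\ge2$, every topologically possible $c_3$ and every sufficiently large $c_2$, we construct stable, infinitesimally rigid vector bundles on $X$ with these Chern classes and $c_1=0$. For $r\ge3$ their number grows faster than any power of $c_2$.

## Introduction

### Setup

Let $X\subset\mathbb P^n$ be a smooth complete intersection threefold with $K_X=0$. Its type is
$$(5),\quad(4,2),\quad(3,3),\quad(3,2,2)\quad\text{or}\quad(2,2,2,2).$$
A vector bundle $E$ on $X$ is *rigid* if $H^1(\mathcal End\,E)=0$. By Serre duality this is equivalent to $H^2(\mathcal End\,E)=0$. Moduli spaces of stable bundles on $X$ therefore have expected dimension zero, and the rigid bundles are the points where they are smooth of that dimension.

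On a surface, stable bundles of given rank and determinant exist for all large $c_2$, and their moduli space is then generically smooth of the expected dimension (see [HL] for these results of Gieseker, Donaldson, Gieseker–Li, O'Grady and others). The corresponding question on $X$ is which Chern classes occur for rigid stable bundles.

We consider $SU(r)$ bundles, that is, $c_1=0$, and call $e=c_2(E)\cdot H$ the *charge*. There are two topological restrictions: $c_3=2\chi(E)$ is even, and $c_3=0$ if $r=2$.

### Known results

Ran [R] constructed rigid curves of every genus on general threefolds of types $(5)$ and $(4,2)$. From the elliptic ones he obtained rigid rank 2 bundles with $c_1=0$ and any charge $e\ge49$. These have a section, so they are only semistable.

Thomas [T] found two rigid stable rank 2 bundles on the $(4,2)$ threefold, and many on K3 fibrations. Chiantini and Madonna [CM], addressing a conjecture of Tyurin, proved that stable rank 2 bundles without intermediate cohomology on a general quintic are rigid. Other rigid rank 2 bundles come from lines (see [OY]). On the complete intersections, these stable examples have bounded Chern classes up to twist.

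For elliptic Calabi–Yau threefolds, Donagi and Wijnholt [DW] argued, by counting equations, that generic spectral data should give rigid bundles.

### New results

We show that at large charge the two topological restrictions are the only ones.

**Theorem 1.** *Fix one of the five types, an integer $r\ge2$ and an even integer $c$, with $c=0$ if $r=2$. There is an $e_0$ such that, for each $e\ge e_0$, a general threefold $X$ of that type carries a slope-stable rigid vector bundle $E$ with*
$$\operatorname{rk}E=r,\qquad c_1(E)=0,\qquad c_2(E)\cdot H=e,\qquad c_3(E)=c.$$
*The number of such bundles tends to infinity with $e$. For $r\ge3$ it grows faster than any power of $e$.*

A very general $X$ carries all these bundles at once. In gauge-theoretic terms:

**Corollary 2.** *Let $X$ be very general, and fix $r\ge3$ and $c_3$. Every smooth $SU(r)$ bundle on $X$ with this $c_3$ and sufficiently large charge admits an irreducible, infinitesimally rigid Hermitian Yang–Mills connection.*

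Theorem 1 is a case of the following criterion. Elliptic models are defined in §1.

**Theorem 3.** *Consider a flat family of threefolds in $\mathbb P^n$ over an irreducible base, whose general member $X$ is smooth with $\operatorname{Pic}X=\mathbb ZH$. If some member has an elliptic model, then the conclusions of Theorem 1 hold for $X$.*

### Methods

Like Clemens [Cl] in the case of rational curves, we work on a small resolution $Y$ of a singular member and then smooth. Our $Y$ has a genus one fibration without a section. Bundles on $Y$ come from twisted line bundles on surfaces $S$ in the Jacobian fibration, by the spectral construction of [FMW] in the twisted form of [C]. A bundle that is trivial on the exceptional curves descends to the singular member, as in [COHS]. Three things have to be arranged simultaneously.

- **Rigidity.** The surface $S$ must be a reduced isolated point of a Noether–Lefschetz locus. Voisin [V] produced such points in sufficiently ample linear systems. Our systems have fixed degree $r$ on the fibres, so we use the Ax–Schanuel theorem instead, following [ES], [KU] and [M].
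- **Triviality on the exceptional curves.** Certain Abel–Jacobi images must avoid theta divisors. We show that they depend nonlinearly on the Noether–Lefschetz class, and then move that class in an isotropic direction. This leaves the Chern classes unchanged.
- **The exact charge.** This comes from lattice theory. The absence of a section gives access to every residue class of $e$.

We do not treat $c_1\not\equiv0 \pmod r$ or special members of the families, and we obtain no explicit value of $e_0$.

### Notation and conventions

We work over $\mathbb C$. The letter $H$ denotes the hyperplane class and its pullbacks. The surface $B$ is $\mathbb P^2$ or $\mathbb P^1\times\mathbb P^1$, and a *line* in the latter means a ruling. All projections to $B$ are written $\pi$. A curve of type $I_2$ is a union of two smooth rational curves meeting transversely in two points.

## 1. Elliptic degenerations

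**Definition 4.** An *elliptic model* of a normal threefold $X_0\subset\mathbb P^n$ consists of a smooth projective threefold $Y$ with $K_Y=0$, a birational morphism $f:Y\to X_0$ and a flat genus one fibration $\pi:Y\to B$, such that:

(a) $\rho(Y)=\rho(B)+1$.

(b) The fibres of $\pi$ are integral, except for finitely many of type $I_2$, whose components have normal bundle $\mathcal O(-1)^{\oplus2}$. At least one of these components has $H$-degree 1.

(c) The map $f$ has finitely many positive-dimensional fibres $C_j$. Each maps isomorphically, as a scheme, onto a line $\ell_j\subset B$. The surface $\pi^{-1}(\ell_j)$ is smooth with integral fibres.

By (c), $H$ is $\pi$-ample. We write $k$ for its degree on a fibre.

**Proposition 5.** *Each of the five families contains a complete intersection with an elliptic model.*

*Proof.* We use the determinantal splittings of [CDLS]. For type $(d_1,d_2,\dots)$ with $d_1\ge3$, define $Y\subset\mathbb P^n\times\mathbb P^2$ by general equations of bidegrees
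$$(1,1),\ (1,1),\ (d_1-2,1),\qquad(d_i,0)\ \ (i\ge2).$$
For type $(2,2,2,2)$, define $Y\subset\mathbb P^7\times\mathbb P^1\times\mathbb P^1$ by two general equations of each of the degrees $(1,1,0)$, $(1,0,1)$, $(2,0,0)$. Then $Y$ is smooth and $K_Y=0$.

The equations not involving $B$ define a smooth $W\subset\mathbb P^n$, of dimension 4 in the first case and 5 in the second. The others are given by a $3\times3$ matrix, respectively two $2\times2$ matrices, of forms on $W$. Their determinants cut out a complete intersection $X_0$ of the required type.

The projection $f:Y\to X_0$ is an isomorphism where the matrices have corank one. Corank two has codimension four. Thus there are finitely many other fibres, each of the form $\{x\}\times\ell$ with $\ell$ a line. In particular $X_0$ has isolated singularities and is normal.

(a) In the first case, apply the Lefschetz theorem to $W\times\mathbb P^2$. In the second, it gives $b_2=2$ for the fourfold $W_1\subset W\times\mathbb P^1$ defined by the first two equations. The map $W_1\times\mathbb P^1\to\mathbb P^7\times\mathbb P^1$ is finite outside codimension two and has fibres of dimension at most one. So the Lefschetz theorem of [GM, II.1.1] gives $b_2(Y)=3$.

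(b) For fixed $b\in B$, the equations of the fibre over $b$ are arbitrary. Outside codimension three in the space of such equations, the linear ones are independent, and the fibre is a plane cubic or an intersection of two quadrics that is integral or of type $I_2$. The $I_2$ locus has codimension two, and its normal directions smooth the two nodes independently. A general $Y$ avoids the codimension three locus and meets the $I_2$ locus transversely. Transversality gives the stated normal bundles.

To find a line in a fibre, consider triples consisting of the equations, a point $b$, and a line of $\mathbb P^n$ in the fibre over $b$. They form an irreducible variety of the same dimension as the space of equations. It therefore suffices to exhibit one system with an isolated such line.

Start with an $I_2$ curve having a line as a component. After adding general multiples of the linear equations to the others, varying any one linear equation smooths the two nodes at arbitrarily prescribed rates. A linear equation can be varied freely in each coordinate direction of $B$. So we can smooth the nodes independently over $B$, and the line is then isolated.

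(c) For each family of lines $\ell$, consider triples consisting of the equations, $x$ and $\ell$, where the equations vanish on $\{x\}\times\ell$. Again they form an irreducible variety of the same dimension as the space of equations. We may therefore take the equations to be general among those vanishing on a fixed $\{x\}\times\ell$.

By Bertini's theorem, $\pi^{-1}(\ell)$ is smooth away from this curve. Among fibres through $x$, those that are not integral curves or are singular at $x$ have codimension at least two. Hence none occurs over $\ell$. ∎

From now on we are in the situation of Theorem 3 and fix an elliptic model.

**Lemma 6.** *Let $E$ be a rank $r$ bundle on $Y$ with trivial determinant. Suppose that $E$ is rigid, is trivial on every $C_j$, and satisfies $H^0(\wedge^iE)=0$ for $0<i<r$. Then $E=f^*E_0$, and $E_0$ deforms to a stable rigid bundle on a general $X$, with $c_1=0$ and the same charge and $c_3$. Finitely many such bundles with no nonzero homomorphisms between them give nonisomorphic bundles on $X$.*

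*Proof.* Since $C_j$ is a scheme-theoretic fibre, the sheaves $\mathcal I_{C_j}^i/\mathcal I_{C_j}^{i+1}$ on $C_j\simeq\mathbb P^1$ are globally generated and have no $H^1$. A trivialization of $E|_{C_j}$ thus extends to the formal neighbourhood. By the theorem on formal functions, $E=f^*E_0$ with $E_0$ locally free.

Grauert–Riemenschneider vanishing gives $Rf_*\mathcal O_Y=\mathcal O_{X_0}$. Hence
$$H^i(\mathcal End\,E_0)=H^i(\mathcal End\,E)=0\qquad(i=1,2).$$
So $E_0$ extends over an étale neighbourhood in the base of the family. The determinant stays trivial, and the other vanishings persist by semicontinuity. The Chern numbers are read off from
$$\chi(E)=c_3/2,\qquad\chi(E(H))=r\chi(\mathcal O(H))-c_2\cdot H+\chi(E).\tag{1}$$
On $X$, a subsheaf of rank $0<i<r$ and nonnegative degree would give a section of the $i$-th exterior power, because $\operatorname{Pic}X=\mathbb ZH$. This proves stability. ∎

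## 2. Spectral surfaces and Noether–Lefschetz points

Let $J\to B$ be the Weierstrass model $y^2=x^3+g_2x+g_3$ of the Jacobian of $Y$, with zero section $\sigma$. Over a small open set $U\subset B$, the fibration $Y$ has a section. This section defines a map $c_U:Y_U\to J_U$. The map contracts each $I_2$ component missing the section to an ordinary double point, and is an isomorphism elsewhere [C, §§2–3].

Let $J^\circ$ be the smooth locus of $J$ and $\tilde J$ the blow-up of its nodes. We have $K_J=0$ and $H^1(\mathcal O_J)=H^2(\mathcal O_J)=0$. By Definition 4(a), the Mordell–Weil group of $J$ is torsion. Hence $\operatorname{Pic}(J^\circ)_{\mathbb Q}$ is spanned by $\sigma$ and $\operatorname{Pic}B$.

Take $m=0$ if $r=2$, and any $m\ge2$ if $r\ge3$. Put
$$D=r\sigma-(r+m)\pi^*K_B .$$
A member of $|D|$ has an equation
$$a_0+a_2x+a_3y+a_4x^2+\dots=0,\qquad a_i\in H^0(B,-(r+m-i)K_B),\quad i=0,2,\dots,r.\tag{2}$$
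For $r\ge3$ the system is very ample, and we set $J^*=J^\circ$. For $r=2$ it is base point free, and we set $J^*=J^\circ\setminus\sigma$. In this case we use only the members with $a_2=1$. They form an affine space, miss $\sigma$, and are double covers of $B$. In both cases $|D|$ is quasi-finite on $J^*$.

Let $T\subset|D|$ be a dense Zariski open set of surfaces $S=S_s$ with the following properties:

- $S$ is smooth, lies in $J^*$, and is finite over $B$;
- $S$ meets each surface $Z_j=\pi^{-1}(\ell_j)\subset J$ in a smooth connected curve $\Gamma_j$;
- $S$ cuts a general fibre in $r$ distinct points, no proper nonempty subset of which sums to zero.

Here $Z_j$ is isomorphic to the corresponding surface in $Y$, which has the section $C_j$. So $Z_j$ is smooth, and $h^1(\mathcal O_{Z_j})=h^0(K_B|_{\ell_j})=0$.

Set $N=\dim T$ and $\Sigma=\sigma\cap S$. Let $I\subset H^2(S,\mathbb Q)$ be spanned by $\Sigma$ and $\operatorname{Pic}B$. It contains the ample class $K_S=D|_S$, so
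$$H^2(S,\mathbb Q)=I\oplus V,\qquad V=I^\perp .$$
The lattice $V_{\mathbb Z}=V\cap H^2(S,\mathbb Z)$ is even.

**Lemma 7.**

(i) *$S$ is simply connected, $h^{2,0}(S)=N\ge25$, and $h^{1,1}(S)>N$.*

(ii) *The map $\pi_*:H^2(S,\mathbb Z)\to H^2(B,\mathbb Z)$ is surjective. For $r\ge3$, so is $\nu\mapsto(\pi_*\nu,\nu\cdot\Sigma)\in H^2(B,\mathbb Z)\oplus\mathbb Z$.*

(iii) *The monodromy group over $T$ is Zariski dense in $O(V)$.*

*Proof.* The pair $(J^*,S)$ is 2-connected, by the Lefschetz theorem for quasi-finite maps [GM, II.1.1].

(i) For $r=2$, $S$ is a double cover of $B$ with smooth ample branch curve, so it is simply connected. Hence so are $J^\circ\setminus\sigma$, then $J^\circ$, and then $S$ for every $r$. Adjunction gives $h^{2,0}=N\ge h^0(-2K_B)\ge25$. Noether's formula and the Miyaoka–Yau inequality give
$$h^{1,1}=10\chi(\mathcal O_S)-K_S^2\ge\chi(\mathcal O_S)=N+1.$$

(ii) The map $H_2(S)\to H_2(J^*)$ is onto. For $r\ge3$, use the classes of a fibre and of curves in $\sigma$. For $r=2$, add a multiple of the fibre to a curve in $\sigma$ to make its intersection number with $\sigma$ zero. The resulting class comes from $H_2(J^\circ\setminus\sigma)$ by the Gysin sequence.

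(iii) The total family is compactified by a projective bundle over $\tilde J$, and $h^{2,0}(\tilde J)=0$. By the global invariant cycle theorem, the monodromy invariants are exactly $I$.

The discriminant has two kinds of components. The first are the hyperplanes of surfaces through a node of $J$. Their local monodromy on $H^2$ is trivial, because a small resolution of the node resolves the family simultaneously.

The other component is irreducible, and its general surface has one node. For $r\ge3$ it is the dual variety of $J$. For $r=2$ it is the dual variety of the surface $\Pi=\{x^3+g_2x+g_3=0\}$ in the total space of $-2K_B$. This surface has isolated singularities and $h^0(\mathcal O_\Pi)=1$, so it is irreducible.

Thus the monodromy is generated by the reflections in one orbit of vanishing cycles, and these span $I^\perp=V$. Such a group acts absolutely irreducibly, and is finite or Zariski dense in $O(V)$ [D, §4.4]. If it were finite, $V$ would be definite, contrary to (i). ∎

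For a class $\lambda$ of type $(1,1)$ on $S_s$, let
$$q_{s,\lambda}:T_sT=H^0(N_{S/J})\longrightarrow H^2(\mathcal O_S)$$
be the first-order obstruction to $\lambda$ remaining of type $(1,1)$. Both spaces have dimension $N$. Call $(s,\lambda)$ *regular* if $q_{s,\lambda}$ is bijective.

Over a ball in $T$, trivialize the local system $V$ and put
$$\mathcal H=\{(s,\lambda):\lambda\in V^{1,1}_{s,\mathbb R}\}.$$
This is a real-analytic vector bundle whose total space has dimension $\dim V$. The projection $\mathcal H\to V_{\mathbb R}$ is a local isomorphism exactly at the regular pairs. Near such a pair it has an inverse $\lambda\mapsto(s(\lambda),\lambda)$, defined on an open cone, with $s(\lambda)$ homogeneous of degree zero.

**Proposition 8.** *Regular pairs exist in $\mathcal H$.*

We use two theorems on a polarized integral variation of Hodge structure over a smooth variety.

- André [A]: the connected algebraic monodromy group is normal in the derived Mumford–Tate group of a very general fibre.
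- Bakker–Tsimerman [BT, Theorem 1.1] (see [KU, §2]): let $Z$ be an algebraic subvariety of the compact dual of the period domain of the monodromy group. Suppose a component of its preimage under a local period map has codimension less than $\operatorname{codim}Z$. Then that component lies in a proper irreducible algebraic subvariety whose connected algebraic monodromy group is strictly smaller.

*Proof.* Call $s\in T$ *generic* if the Mumford–Tate group of $V_s\oplus H^3(\tilde J)$ is the generic one. The other points form a countable union of proper subvarieties.

*Step 1. No curve through a generic point has finite monodromy on $V$.*

Otherwise there is a smooth curve $C\to T$ through a generic point $s$, with nonconstant map and trivial monodromy. The family $\mathcal S_C$ dominates $J$, so the holomorphic 3-form of $\tilde J$ pulls back to a nonzero class in
$$H^3(\mathcal S_C)=H^1(C)\otimes H^2(S_s).$$
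Taking weights and types into account, we get a nonzero morphism of Hodge structures
$$H^3(\tilde J)\longrightarrow H^1(\bar C)\otimes V_s.\tag{3}$$

Consider the reductive Mumford–Tate Lie algebra of $V_s\oplus H^3(\tilde J)\oplus H^1(\bar C)$. By Lemma 7(iii) and André's theorem, it has a unique simple ideal $\mathfrak g$ mapping onto $\mathfrak{so}(V)$. André's theorem for the variation $V\oplus H^3(\tilde J)$ shows that $\mathfrak g$ acts trivially on the constant summand $H^3(\tilde J)$.

It also acts trivially on $H^1(\bar C)$. If not, it would embed in $\operatorname{End}H^1(\bar C)$ as a Hodge structure. But $\mathfrak g\simeq\mathfrak{so}(V_s)$ has the nonzero part $\wedge^2V^{2,0}$ of type $(2,-2)$, and $\operatorname{End}H^1(\bar C)$ has no such part.

So the source of (3) is $\mathfrak g$-invariant, while its target has no invariants. This is a contradiction.

*Step 2.* Let $s$ be generic and $0\ne\lambda\in V^{1,1}_{s,\mathbb R}$. The condition $F^2\subset\lambda^\perp$ has codimension $N=\dim T$ in the compact dual. Suppose that its preimage has positive dimension at $s$. By Bakker–Tsimerman, $s$ lies on a positive-dimensional subvariety $T'$ with connected monodromy group smaller than $SO(V)$. A very general point of $T'$ is generic. By André's theorem that group is normal in $SO(V)$, hence trivial. This contradicts Step 1.

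Therefore $s$ is an isolated zero of the holomorphic map $t\mapsto\lambda\bmod F^1_t$, between spaces of dimension $N$. Such a zero persists when $\lambda$ is perturbed. So the image of $\mathcal H\to V_{\mathbb R}$ has nonempty interior, and Sard's theorem gives a regular pair. ∎

## 3. Spectral bundles

The Poincaré sheaf on $J\times_BJ$ is the ideal of the diagonal, twisted by $\sigma$ on both factors. It is flat over both factors and defines a $B$-linear autoequivalence $\Phi_J$ of the derived category [BK].

Its pullbacks by $c_U\times1$ to $Y_U\times_UJ^\circ_U$ are universal families of rank one, degree zero sheaves on the fibres of $Y$. They agree up to line bundles from the second factor. So they form a twisted sheaf $\mathcal P$ on $Y\times_BJ^\circ$, with twisting class pulled back from $J^\circ$ [C]. Let $p_Y,p_J$ be the two projections. Then
$$\mathcal G=p_{J*}(\mathcal P\otimes p_Y^*H)$$
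is a twisted vector bundle of rank $k$ on $J^\circ$.

Let $w\in H^2(J^\circ,\mathbb Z/k)$ be the characteristic class of the projective bundle $\mathbb P(\mathcal G)$. We normalize it to be $c_1\bmod k$ for the projectivization of an untwisted bundle. Put
$$\Lambda=\{\mu\in H^2(S,\mathbb Z):\mu\equiv w|_S\bmod k\}.$$
This set is monodromy invariant, and it is nonempty because $S$ is simply connected. For $\mu\in\Lambda$ we write
$$\mu=\mu_I+k\lambda,\qquad\mu_I\in I,\quad\lambda\in V.$$

Suppose that $\mu$ has type $(1,1)$. By the Kummer sequence, the Brauer class of $\mathbb P(\mathcal G)$ vanishes on $S$. So $S$ carries a line bundle $L$ with twist opposite to that of $\mathcal G$. After tensoring $L$ with an ordinary line bundle, the vector bundle $G=\mathcal G\otimes L$ has $c_1(G)=\mu$. Define
$$E(S,\mu)=p_{Y*}(\mathcal P\otimes p_J^*L).$$
This is an untwisted sheaf on $Y$.

**Lemma 9.** *The sheaf $E=E(S,\mu)$ is locally free of rank $r$. Moreover:*

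(i) *$\det E=\pi^*\delta$ for some $\delta\in\operatorname{Pic}B$, and $H^0(\wedge^iE)=0$ for $0<i<r$.*

(ii) *If $(s,\lambda)$ is regular, then $E$ is rigid.*

(iii) *There are no nonzero homomorphisms between the bundles of distinct pairs $(S,\mu)$ with the same $\mu_I$.*

*Proof.* Over a small $U$ we have $E=c_U^*\Phi_J(L)$. The surface $S$ is a relative Cartier divisor, and the Poincaré sheaf is a flat family of torsion-free sheaves. Its restriction to $J\times_BS$ is therefore flat over $J$. Hence $\Phi_J(L)$ is locally free of rank $r$, and so is $E$.

(i) On a general fibre, $E$ is the sum of the degree zero line bundles given by the points of $S$. Their product is trivial, and no proper nonempty subproduct is. This gives the vanishing. It also gives the determinant, because all but finitely many fibres are integral.

(ii) The functor $\Phi_J$ is an equivalence, and $Rc_{U*}\mathcal O=\mathcal O$. So for two spectral data the natural map
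$$R\pi_*R\mathcal Hom(L,L')\longrightarrow R\pi_*R\mathcal Hom(E,E')$$
is an isomorphism locally on $B$. Consequently $\operatorname{Ext}^i(E,E')=\operatorname{Ext}^i_{J^\circ}(L,L')$.

A first-order deformation of $L$ is a twisted line bundle on a first-order deformation of $S$. The line bundle $\det G$ extends to it. The deformation of $S$ thus lies in the kernel of $q_{s,\mu}=kq_{s,\lambda}$, and is trivial. The deformation of $L$ is then trivial too, since $H^1(\mathcal O_S)=0$.

(iii) A nonzero map $L\to L'$ requires $S=S'$. Then $L'\otimes L^{-1}$ is effective and orthogonal to the ample class $K_S$, so it is trivial. ∎

**Lemma 10.** *There are monodromy invariant functions $\delta:\Lambda\to\operatorname{Pic}B$ and $\chi_0,\chi_1:\Lambda\to\mathbb Z$ that give $\delta$, $\chi(E)$ and $\chi(E(H))$ whenever $\mu$ has type $(1,1)$. For $\nu\in H^2(S,\mathbb Z)$ they satisfy*
$$\begin{aligned}
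\delta(\mu+k\nu)&=\delta(\mu)+\pi_*\nu,\\
\chi_0(\mu+k\nu)&=\chi_0(\mu)-\nu\cdot\Sigma,\\
\chi_1(\mu+k\nu)&=\chi_1(\mu)+\mu\cdot\nu+\tfrac k2(\nu^2-\nu\cdot K_S).
\end{aligned}$$

*Proof.* Let $\beta\in\operatorname{Pic}B$. Below, "const" denotes a quantity independent of $(S,\mu)$. Since $\mathcal End\,G$ is restricted from $J^\circ$, Riemann–Roch on $S$ gives
$$\chi(E(H+\beta))=\chi(G(\beta))=\frac{\mu^2}{2k}+\mu\cdot\Big(\beta-\frac{K_S}2\Big)+\text{const}.$$
The complex $Rp_{J*}\mathcal P$ is a twisted line bundle on $\sigma$, placed in degree one. Hence
$$\chi(E(\beta))=-\frac{\mu\cdot\Sigma}{k}+\text{const}.$$
Riemann–Roch on $Y$ gives
$$\chi(E(H+\beta))-\chi(E(H))-\chi(E(\beta))+\chi(E)=k\,\delta\cdot\beta+\text{const}.$$
Comparing these, we find $k\delta=\pi_*\mu+\text{const}$.

Use the same formulas to define the three functions on all of $\Lambda$. They have the stated differences, which are integral. By Proposition 8, some $\mu\in\Lambda$ has type $(1,1)$ on some $S$, because an open cone in $V_{\mathbb R}$ meets every translate of $V_{\mathbb Z}$. The functions are integral at that $\mu$, hence everywhere. ∎

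The next lemma is where the line in Definition 4(b) is used.

**Lemma 11.** *Let $\mu\in\Lambda$. After adding an element of $kV_{\mathbb Z}$ to $\mu$, there are independent $u_1,u_2\in V_{\mathbb Z}$ with*
$$u_1^2=u_1\cdot u_2=u_2^2=0,\qquad\mu\cdot u_1=1,\qquad\mu\cdot u_2=0.$$

*Proof.* Consider an $I_2$ fibre with a component $R$ of degree one. Near it, a general hyperplane cuts out disjoint local sections $\sigma_1,\dots,\sigma_k$, of which only $\sigma_1$ meets $R$. Define $c_U$ using $\sigma_k$, so that it contracts $R$ to a node $p$ of $J$.

Near $p$ we have $Rp_{J*}\mathcal P=0$. The sequence
$$0\to\mathcal P\to\mathcal P(H)\to\bigoplus_i\mathcal P(H)|_{\sigma_i}\to0$$
then identifies $\mathcal G$, on a punctured neighbourhood of $p$, with the sum of the ideal sheaves of the divisors $c_U(\sigma_i)$. Only the first of these divisors passes through $p$.

A surface $S$ close to a general member through $p$ contains a small vanishing sphere $\varepsilon$. In $Y_U$ this sphere is homologous to $\pm R$. As $\sigma_1\cdot R=1$, we can orient it so that
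$$\varepsilon\in V_{\mathbb Z},\qquad\varepsilon^2=-2,\qquad\mu\cdot\varepsilon\equiv1\bmod k.$$

The span of $I,\mu,\varepsilon$ has dimension at most 5, so it lies in a nondegenerate subspace of dimension at most 10. Take the orthogonal complement of that subspace in the unimodular lattice $H^2(S,\mathbb Z)$. It is even, and its discriminant group has at most 10 generators. By Lemma 7(i), its indices of inertia are at least 41 and 15. So it contains two orthogonal hyperbolic planes [N, Corollary 1.13.5].

Let $\xi,\xi'$ and $\zeta,\zeta'$ be their standard bases. Put $u_1=\varepsilon+\xi+\xi'$ and $u_2=\zeta$. Adding a suitable multiple of $k\xi$ to $\mu$ gives $\mu\cdot u_1=1$. ∎

## 4. Restriction to the exceptional curves

Fix $j$ and write $\Gamma=\Gamma_j$, $Z=Z_j$. The preimage $\tilde V$ of $V$ in $H^2(S,\Gamma)$ is an extension of variations of Hodge structure
$$0\to H^1(\Gamma)\to\tilde V\to V\to0.$$
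Choose a flat integral splitting over a ball in $T$. Since $H^1(\Gamma,\mathbb C)=H^1(\Gamma,\mathbb R)\oplus F^1$, each $\lambda\in V^{1,1}_{s,\mathbb R}$ has a unique real lift in $F^1\tilde V_s$. Write this lift as $(\lambda,\varphi_j(s,\lambda))$.

The map $\varphi_j:\mathcal H\to H^1(\Gamma,\mathbb R)$ is real-analytic, and linear in $\lambda$. For integral $\lambda$ it is the Abel–Jacobi map [Ca]. That is, with a suitable sign convention, it gives the restriction of the line bundle $\lambda$ in
$$\operatorname{Pic}^0\Gamma=H^1(\Gamma,\mathbb R)/H^1(\Gamma,\mathbb Z).$$

Near a regular pair, and for $\gamma\in H_1(\Gamma_j,\mathbb Z)$, put
$$\varphi_\gamma(\lambda)=\langle\gamma,\varphi_j(s(\lambda),\lambda)\rangle.$$
This function is real-analytic and homogeneous of degree one on an open cone in $V_{\mathbb R}$.

**Lemma 12.** *If $\gamma\neq0$, the Hessian of $\varphi_\gamma$ does not vanish identically on any open set.*

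*Proof.* Otherwise $\varphi_\gamma$ is linear on an open set. Then $\gamma$ extends to a flat functional $\tilde\gamma$ on $\tilde V_{\mathbb R}$ that vanishes on $\tilde V_{\mathbb R}\cap F^1_s$ for $s$ in an open set. By analytic continuation, all monodromy conjugates of $\tilde\gamma$ have this property.

We will find two conjugates whose difference is a nonzero multiple of a class $\alpha\in V$ with $\alpha^2=-2$. Such an $\alpha$ would be orthogonal to $V^{1,1}_{s,\mathbb R}$. That is impossible, since the orthogonal complement of $V^{1,1}_{s,\mathbb R}$ in $V_{\mathbb R}$ is positive definite.

Take a smooth fibre of $Z$, over $b\in\ell_j$. On it choose a divisor $2p+p_3+\dots+p_r$ in $|r\sigma(b)|$, with distinct points away from $\sigma$. Choose the values $a_i(b)$ in (2) to cut out this divisor, and the first derivatives of $a_0$ to make the surface singular at $p$. Add general sections vanishing doubly at $b$ to the coefficients (only to $a_0$ if $r=2$).

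By Bertini's theorem, the resulting surface and its intersection with $Z$ are smooth away from $p$. Both have an ordinary node at $p$, because the quadratic part of $a_0$ is general. In suitable local coordinates the nearby pairs are
$$S:\ uv=(z-z_1)(z-z_2),\qquad\Gamma=S\cap\{z=0\}.$$
Varying the 1-jet of $a_0$ moves $\{z_1,z_2\}$ freely.

Let $\theta\in H_1(\Gamma)$ be the vanishing cycle of the node of the curve. The members of $|D|$ for which $\Gamma$ is singular form an irreducible hypersurface. It is the dual of $Z$ if $r\ge3$, and of the smooth connected curve $\Pi\cap\pi^{-1}(\ell_j)$ if $r=2$. As $h^1(\mathcal O_Z)=0$, there are no invariant cycles, so the conjugates of $\theta$ span $H_1(\Gamma,\mathbb Q)$. After conjugating $\tilde\gamma$, we may assume $\gamma\cdot\theta\ne0$.

Each arc from $z_1$ to $z_2$ avoiding $0$ gives a vanishing sphere in $S\setminus\Gamma$. The Dehn twist in that sphere is a monodromy transformation. Take two arcs passing on opposite sides of $0$. Their spheres $\alpha,\alpha'$ differ in $H_2(S\setminus\Gamma)$ by the tube over $\theta$. Representing $\tilde\gamma$ by a class in $H_2(S,\Gamma;\mathbb R)$, we get
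$$\tilde\gamma\cdot\alpha-\tilde\gamma\cdot\alpha'=\pm\gamma\cdot\theta\neq0.$$
By the Picard–Lefschetz formula, one of the two twists changes $\tilde\gamma$ by a nonzero multiple of its sphere. This is the required pair of conjugates. ∎

Now fix $\mu^0\in\Lambda$ with $\delta(\mu^0)=0$. We consider only the classes $\mu\in\mu^0+kV_{\mathbb Z}$. They all have the same $\mu_I$, $\delta$ and $\chi_0$. Their components $\lambda$ form a monodromy invariant coset $\mathcal L$ of $V_{\mathbb Z}$ in $V$.

Call $\lambda\in\mathcal L$ *good* if $(s(\lambda),\lambda)$ is regular and the corresponding bundle $E$ is trivial on every $C_j$. Here $s(\lambda)$ refers to a chosen local branch.

**Lemma 13.** *There are an integer $a>0$ with $a\mathcal L\subset V_{\mathbb Z}$, and closed families of divisors $\Theta_j(s)\subset\operatorname{Pic}^0\Gamma_j$ over $T$, with the following property. The bundle $E|_{C_j}$ is trivial whenever the class of $\varphi_j(s,a\lambda)$ lies outside $\Theta_j(s)$.*

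*Proof.* The restriction $\mathcal P_j$ of $\mathcal P$ to $C_j\times_BZ_j=Z_j$ is a twisted line bundle, since $C_j$ meets each fibre at a smooth point. Thus $M=\mathcal P_j\otimes L|_{\Gamma_j}$ and $Q=\det\mathcal G\otimes\mathcal P_j^{-k}$ are ordinary line bundles.

We have $E|_{C_j}=\pi_*M$, a bundle of degree zero on $\mathbb P^1$. So $M(-1)$ has degree $g(\Gamma_j)-1$, and $E|_{C_j}$ is trivial unless $M(-1)$ is effective.

Choose $i>0$ such that $i\mu_I$ is the class of a line bundle $A$ on $J$, and put $a=ik$. The class $a\lambda$ is that of $(\det G)^i\otimes A^{-1}$, which restricts on $\Gamma_j$ to $M^a\otimes Q^i\otimes A^{-1}$. Let $\Theta_j(s)$ be the set of such line bundles, as $M(-1)$ runs over the theta divisor. ∎

**Proposition 14.** *There are $\mu\in\mu^0+kV_{\mathbb Z}$ and $u_1,u_2$ as in Lemma 11, a regular pair $(s(\lambda_0),\lambda_0)$, an open cone $\Omega\ni\lambda_0$ and an integer $t_0$, with the following properties. Put $W=\{u_1,u_2\}^\perp\subset V_{\mathbb R}$.*

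(i) *$\lambda_0\in W$, and $\lambda_0\cdot(W\cap V_{\mathbb Z})$ is dense in $\mathbb R$.*

(ii) *For every sufficiently long $\lambda\in\mathcal L\cap\Omega$, the class $\lambda+tu_2$ is good for some integer $0\le t<t_0$.*

*Proof.* *Step 1: finitely many characters.* Let $h_{\gamma,\lambda}$ be the Hessian of $\varphi_\gamma$ at $\lambda$. By Proposition 8 and Lemma 12, there is a regular pair $(s_*,\lambda_*)$ with $h_{\gamma,\lambda_*}\ne0$ for all $j$ and all $0\ne\gamma\in H_1(\Gamma_j,\mathbb Z)$.

Each $\Theta_j(s_*)$ is a compact set of measure zero. So there are trigonometric polynomials $\psi_j\ge0$ on $\operatorname{Pic}^0\Gamma_j$ such that $\psi_j>1$ on $\Theta_j(s_*)$, and such that the sum of their mean values is less than 1. Then $\psi_j>1$ on $\Theta_j(s)$ for all $s$ near $s_*$. Let $\mathcal F$ be the finite set of nonzero characters $\gamma$ that occur in the $\psi_j$.

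*Step 2: the isotropic pair.* Keep $s_*$ fixed. The Hessian $h_{\gamma,\lambda}$ is defined at every regular $\lambda\in V^{1,1}_{s_*,\mathbb R}$, using the local inverse at $(s_*,\lambda)$. It is a rational function of $\lambda$. Indeed, $\varphi_j$ and the projection $\mathcal H\to V_{\mathbb R}$ are linear on fibres, so their jets at $(s_*,\lambda)$ are polynomial in $\lambda$.

The form $h=h_{\gamma,\lambda_*}$ does not vanish on all complex isotropic vectors of $\lambda_*^\perp$. If it did, it would be a multiple of the intersection form on $\lambda_*^\perp$. The multiple is zero, since $\varphi_\gamma$ is linear on the definite subspace $V^{1,1}_{s_*,\mathbb R}$. Also $h(\lambda_*,\cdot)=0$ by homogeneity. So $h=0$, a contradiction.

Let $\mathcal O$ be the variety of independent pairs $(u_1,u_2)$ spanning an isotropic plane in $V_{\mathbb C}$. It is homogeneous under $SO(V_{\mathbb C})$. Consider the triples $(u_1,u_2,\lambda)$ such that the $(1,1)$ parts of the $u_i$ are independent and $\lambda\in V^{1,1}_{s_*}$ is orthogonal to both. They form a vector bundle over an open subset of $\mathcal O$, hence an irreducible variety. By the previous paragraph, the conditions
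$$(s_*,\lambda)\text{ is regular},\qquad h_{\gamma,\lambda}(u_2,u_2)\ne0\quad(\gamma\in\mathcal F)\tag{4}$$
hold on a dense Zariski open subset of it.

The image of this subset is open in $\mathcal O$. By Lemma 7(iii), it contains a monodromy conjugate of the pair from Lemma 11. Replace $\mu,u_1,u_2$ by the corresponding conjugates. The fibre over this pair is defined over $\mathbb R$, so (4) holds for some real $\lambda_1\in W$.

*Step 3: averaging.* Use the branch $s(\lambda)$ through $(s_*,\lambda_1)$. By (4), each function $\partial_{u_2}\varphi_\gamma$ has nonzero derivative in the direction $u_2\in W$. A very general $\lambda_0\in W$ near $\lambda_1$ therefore satisfies (i), and all the numbers
$$\omega_\gamma=a\,\partial_{u_2}\varphi_\gamma(\lambda_0),\qquad\gamma\in\mathcal F,$$
are irrational.

Choose $t_0$ so that the averages of $e^{2\pi it\omega_\gamma}$ over $0\le t<t_0$ are small. The differential $d\varphi_\gamma$ is homogeneous of degree zero. So if $\Omega$ is narrow and $\lambda\in\Omega$ is long, the quantities
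$$\varphi_\gamma(a\lambda+tau_2)-\varphi_\gamma(a\lambda)-t\omega_\gamma\qquad(0\le t<t_0)$$
are as small as we like. Hence the average over $t$ of
$$\sum_j\psi_j\big(\varphi_j(s(\lambda+tu_2),\,a\lambda+tau_2)\big)$$
is close to the sum of the mean values, and is less than 1. For some $t$, every term is then less than 1. Lemma 13 shows that $\lambda+tu_2$ is good. ∎

## 5. Conclusions

*Proof of Theorem 3.* By Lemmas 7(ii) and 10, there is a $\mu^0\in\Lambda$ with $\delta(\mu^0)=0$ and, if $r\ge3$, with $\chi_0(\mu^0)=c/2$. For $r=2$ the condition $c_3=0$ is automatic. By (1) and Lemma 10, the bundle attached to $\lambda\in\mathcal L$ has $c_1=0$, $c_3=c$ and charge
$$\kappa(\lambda)=\kappa_0-\tfrac k2\lambda^2.$$
Here $\kappa_0$ is a constant, and $\kappa$ takes integer values on $\mathcal L$.

Take the data of Proposition 14. The class $\lambda_0$ is primitive of type $(1,1)$, so we may scale it to have $\lambda_0^2=-2/k$. Let $\lambda'\in\mathcal L$ correspond to the class $\mu$ of that proposition, and set $\mathcal L'=\lambda'+(W\cap V_{\mathbb Z})$. Every $\lambda\in\mathcal L'$ has $k\lambda\cdot u_1=1$ and $\lambda\cdot u_2=0$. Hence
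$$\kappa(\lambda+t_1u_1+t_2u_2)=\kappa(\lambda)-t_1.\tag{5}$$

Fix a Euclidean norm on $V_{\mathbb R}$ and a small $\eta>0$. For a large integer $e$, write the elements of $\mathcal L'$ as
$$\lambda=\sqrt e\,\lambda_0+v,\qquad v\in\lambda'+W.$$
By Proposition 14(i), each point of the affine hyperplane $\{\lambda_0\cdot v=0\}$ in $\lambda'+W$ is within a bounded distance of such a $v$ with $|\lambda_0\cdot v|<\eta$. To see this, take a nearest lattice point and correct it by one of finitely many vectors of $W\cap V_{\mathbb Z}$. The bound is independent of $e$.

The hyperplane has dimension $\dim V-3$. So the number of such $v$ with
$$|\lambda_0\cdot v|<\eta,\qquad|v|\le e^{1/5},$$
counted modulo $\mathbb Ru_1+\mathbb Ru_2$, is at least a positive constant times $e^{(\dim V-5)/5}$. For each of them the integer $t_1=\kappa(\lambda)-e$ satisfies
$$|t_1|\le k\eta\sqrt e+O(e^{2/5}).$$

If $\eta$ is small and $e$ is large, $\lambda+t_1u_1$ is a long vector in $\Omega$. By Proposition 14(ii), some $\lambda+t_1u_1+t_2u_2$ is good. By (5), its charge is exactly $e$.

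By Lemma 9, the resulting bundles satisfy the hypotheses of Lemma 6 and have no nonzero homomorphisms between them. A general $X$ therefore carries at least a positive constant times $e^{(\dim V-5)/5}$ stable rigid bundles with the required Chern classes. The exponent is positive by Lemma 7(i). For $r\ge3$ it tends to infinity with $m$, which was arbitrary. ∎

*Proof of Theorem 1.* A smooth complete intersection threefold has $\operatorname{Pic}X=\mathbb ZH$. Combine Proposition 5 with Theorem 3. ∎

*Proof of Corollary 2.* The cohomology of $X$ is torsion-free, so smooth complex bundles of rank at least 3 are determined by their Chern classes [P]. The given bundle therefore underlies one of the stable rigid bundles of Theorem 1. The theorem of Uhlenbeck and Yau [UY] supplies an irreducible Hermitian Yang–Mills connection. Its space of infinitesimal deformations is $H^1(\mathcal End\,E)=0$. ∎

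## References

[A] Y. André, *Mumford–Tate groups of mixed Hodge structures and the theorem of the fixed part*, Compositio Math. 82 (1992).

[BT] B. Bakker, J. Tsimerman, *The Ax–Schanuel conjecture for variations of Hodge structures*, Invent. Math. 217 (2019).

[BK] I. Burban, B. Kreußler, *On a relative Fourier–Mukai transform on genus one fibrations*, Manuscripta Math. 120 (2006).

[C] A. Căldăraru, *Derived categories of twisted sheaves on elliptic threefolds*, J. reine angew. Math. 544 (2002).

[CDLS] P. Candelas, A. Dale, C. Lütken, R. Schimmrigk, *Complete intersection Calabi–Yau manifolds*, Nuclear Phys. B 298 (1988).

[COHS] P. Candelas, X. de la Ossa, Y.-H. He, B. Szendrői, *Triadophilia: a special corner in the landscape*, arXiv:0706.3134.

[Ca] J. Carlson, *Extensions of mixed Hodge structures*, Journées de géométrie algébrique d'Angers 1979.

[CM] L. Chiantini, C. Madonna, *ACM bundles on a general quintic threefold*, arXiv:math/0110102.

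[Cl] H. Clemens, *Homological equivalence, modulo algebraic equivalence, is not finitely generated*, Publ. Math. IHÉS 58 (1983).

[D] P. Deligne, *La conjecture de Weil II*, Publ. Math. IHÉS 52 (1980).

[DW] R. Donagi, M. Wijnholt, *Model building with F-theory*, arXiv:0802.2969; *Higgs bundles and UV completion in F-theory*, arXiv:0904.1218.

[ES] S. Eterović, T. Scanlon, *Likely intersections*, preprint (2022).

[FMW] R. Friedman, J. Morgan, E. Witten, *Vector bundles over elliptic fibrations*, J. Algebraic Geom. 8 (1999).

[GM] M. Goresky, R. MacPherson, *Stratified Morse Theory*, Springer, 1988.

[HL] D. Huybrechts, M. Lehn, *The Geometry of Moduli Spaces of Sheaves*, 2nd ed., Cambridge, 2010.

[KU] N. Khelifa, D. Urbanik, *Existence and density of typical Hodge loci*, arXiv:2303.16179.

[M] E. Mason, *Density of Noether–Lefschetz loci for surfaces in Fano and Calabi–Yau threefolds*, arXiv:2410.16974.

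[N] V. Nikulin, *Integral symmetric bilinear forms and some of their applications*, Math. USSR Izv. 14 (1980).

[OY] G. Ouchi, T. Yoshida, *Disconnectedness of stability manifolds and their geometric loci, and separation of braid orbits of semiorthogonal decompositions*, arXiv:2610.41344.

[P] F. Peterson, *Some remarks on Chern classes*, Ann. of Math. 69 (1959).

[R] Z. Ran, *Regular and rigid curves on some Calabi–Yau and general-type complete intersections*, arXiv:2207.01096.

[T] R. Thomas, *A holomorphic Casson invariant for Calabi–Yau 3-folds, and bundles on K3 fibrations*, J. Differential Geom. 54 (2000).

[UY] K. Uhlenbeck, S.-T. Yau, *On the existence of Hermitian–Yang–Mills connections in stable vector bundles*, Comm. Pure Appl. Math. 39 (1986).

[V] C. Voisin, *Densité du lieu de Noether–Lefschetz pour les sections hyperplanes des variétés de Calabi–Yau de dimension 3*, Internat. J. Math. 3 (1992); *On integral Hodge classes on uniruled or Calabi–Yau threefolds*, arXiv:math/0412279.
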